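\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmfano}{Theorem \ref{fano}}
\newtheorem*{thmdp}{Theorem \ref{dp}}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kbar}{\bar{k}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Integral points from one elliptic family]{One family of elliptic curves makes codimension two integral points dense on some threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective threefold over a number field, and let $Z\subset X$ be closed of codimension at least two. McKinnon and Roth showed that $Z$-integral points are potentially dense if $X$ is Fano of Picard rank one and index at least two (with a restriction on $Z$ in one case), or if $X$ is fibred over $\PP^1$ in del Pezzo surfaces of degree at least three. We deduce both results from one elementary lemma on families of elliptic curves. The proof needs no restriction on $Z$, and it also covers fibrations of degree two.
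\end{abstract}

\maketitle

\section{Introduction}

The Arithmetic Puncturing Problem of Hassett and Tschinkel \cite{HT} can be put as follows.

\begin{question}\label{htquestion}
Suppose that rational points are potentially dense on a projective variety $X$ with canonical singularities over a number field. If $Z\subset X$ is closed of codimension at least two, must the $Z$-integral points be potentially dense too?
\end{question}

For singular $X$ the answer can be negative, by work of Bartsch, Javanpeykar and Levin \cite{BJL}. Positive answers for various classes of varieties are given in \cite{HT} and \cite{MZ}, and McKinnon and Roth \cite{MR} settled two large classes of rationally connected threefolds. This paper gives a short proof of their two main theorems, in the following form.

\begin{thmfano}
Let $X$ be a smooth Fano threefold over a number field $k$ which, over $\kbar$, has Picard rank one and index at least two. For every closed $Z\subset X$ of codimension at least two, the $Z$-integral points are potentially dense.
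\end{thmfano}

\begin{thmdp}
Let $X$ be a smooth projective threefold over a number field $k$, and suppose that the generic fibre of a morphism $\pi\colon X\to\PP^1$ is a del Pezzo surface of degree $d\geq 2$. For every closed $Z\subset X$ of codimension at least two, the $Z$-integral points are potentially dense.
\end{thmdp}

In \cite{MR}, the second theorem is proved for $d\geq3$. The first is proved on condition that, when $X$ is a sextic in $\PP(1,1,1,2,3)$, the set $Z$ avoids the basepoint of $|-\frac12K_X|$. (All comparisons are with the February 2020 preprint of \cite{MR}. We have not consulted the longer journal version, and we know of no other proof.)

The argument of \cite{MR} goes through seven families of Fano threefolds one at a time, and handles fibrations separately. Along the way it uses several birational constructions, the unirationality of quartic double solids, Merel's theorem \cite{Me}, and the density theorems of Bogomolov and Tschinkel \cite{BT} for certain K3 surfaces and for the sextic. We need none of these, and we do not assume that rational points on $X$ are potentially dense. We write down a family of elliptic curves over an open subset of affine space, mapping dominantly to $X$, with a section of infinite order. Its zero section maps to a point or a rational curve outside $Z$. On each of a dense set of fibres, sufficiently divisible multiples of the section are then integral. One such family treats all the fibrations, and with them six of the seven Fano families. A second, given by a single equation, treats the sextic. As in \cite{MR}, we quote the classification of Fano threefolds and the basic theory of rationally connected varieties.

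Several of the ideas are borrowed. Lemma~\ref{curves} is a form of \cite[Theorem 3.1]{MZ} and \cite[Lemma 2.3]{MR}, and \cite{MR} already applies it to anticanonical curves through an integral point of a cubic surface. Lemma~\ref{avoid} is standard (see \cite[II.3.7]{Ko}), and takes the place of \cite[Section 5]{MR}. Comparing a multiple of a point with a fixed divisor class on a genus one curve is a familiar device, used for instance in \cite{HaT}. For the sextic, surfaces tangent to the branch locus come from \cite{BT}, as does the principle that two sections meeting in a smooth fibre cannot differ by nonzero torsion. Closest to our second family is a construction of Cheltsov and Tschinkel \cite[Section 2]{CT}, who find rational points on special sextic double solids using the two branches over a point of tangency, with a triple tangency to exclude torsion. Our contribution is the choice of the two families, and the observation that they suffice.

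Section 2 contains all the arithmetic needed for the two theorems. Section 3 treats del Pezzo fibrations, and section 4 treats Fano threefolds. Section 5 shows that the integral model may be prescribed in advance.

\section{Preliminaries}

Let $X\subset\PP^n$ be a geometrically irreducible projective variety over a number field $k$. Let $Z$ be a proper closed subset, cut out in $X$ by finitely many forms $\Phi_i$ of a common degree $e$ with coefficients in $\OO_k$. For a finite extension $K/k$, a finite place $v$ of $K$, and $Q\in(X-Z)(K_v)$, put
\[
\lambda_v(Q)=-\log\frac{\max_i|\Phi_i(Q)|_v}{\max_j|x_j(Q)|_v^e}.
\]
These are Weil functions for $Z$. Each is locally constant, and a given point of $(X-Z)(K)$ has $\lambda_v=0$ for almost all $v$.

\begin{dfn}\label{integral}
A subset of $(X-Z)(K)$ is {\em $Z$-integral} if there are constants $n_v\geq0$, almost all zero, such that $\lambda_v\leq n_v$ on the subset for every finite place $v$. The $Z$-integral points are {\em potentially dense} if, for some $K$, some such subset is Zariski dense in $X$.
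\end{dfn}

This is the notion of \cite[Section 1.4]{Vo} used in \cite{MR}, with only the archimedean places exempted. It does not depend on the choice of Weil functions.

For $P,Q\in(X-Z)(K)$, write $Q\sim P$ if $\lambda_v(Q)=\lambda_v(P)$ for every finite $v$. This is an equivalence relation, and each class is $Z$-integral. Our aim is to find a class that is Zariski dense.

\begin{lem}\label{curves}
Let $C$ be a smooth projective curve, and let $h\colon C\to X-Z$ be a morphism, both defined over $K$.
\begin{enumerate}
\item If $C=\PP^1$, there is an integer $N\geq1$ such that $h(t)\sim h(0)$ for all $t\in N\ZZ$.
\item If $C$ is an elliptic curve and $A\in C(K)$, there is an integer $N\geq1$ such that $h(tA)\sim h(0)$ for all $t\in N\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\PP^n_{\OO_K}$, the closure of $h(C)$ meets the common zero locus of the $\Phi_i$ over only finitely many places, since the two are disjoint over $K$. At all other finite places, $\lambda_v\circ h$ vanishes on $C(K)$. At each of the exceptional places, $\lambda_v\circ h$ is constant on a neighbourhood $U_v$ of $0$ in $C(K_v)$. In case (a), $U_v$ contains every sufficiently divisible integer. In case (b), $U_v$ contains an open subgroup of the profinite group $C(K_v)$, and hence every sufficiently divisible multiple of $A$.
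\end{proof}

Both theorems will come from the next lemma. By a family of elliptic curves we mean a smooth projective family of geometrically connected genus one curves, together with a zero section $o$.

\begin{lem}\label{criterion}
Let $B$ be a nonempty open subset of $\Aff^1\times\Aff^m$, with coordinates $(t,u)$. Let $\E\to B$ be a family of elliptic curves with a section $s$, let $f\colon\E\to X$ be a dominant morphism, and let $g\colon\PP^1\to X-Z$ be a morphism, possibly constant. Suppose that these are all defined over $K$, and that
\begin{enumerate}
\item $f(o(t,u))=g(t)$ on $B$;
\item $f(\E_b)\cap Z=\emptyset$ for some $b\in B(\kbar)$;
\item $s$ has infinite order in the group of sections.
\end{enumerate}
Then $I=\{Q\in (X-Z)(K): Q\sim g(0)\}$ is Zariski dense in $X$.
\end{lem}

\begin{proof}
Since $\E\to B$ is proper, (b) allows us to shrink $B$ so that $f(\E)$ misses $Z$. Shrinking again, we give $\E$ a Weierstrass equation whose coefficients are regular on $B$. By Lemma~\ref{curves}(a), there is a lattice $\Lambda=N\ZZ\times\ZZ^m$ such that $f(o(b))\in I$ for all $b\in B\cap\Lambda$.

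Fix $b_0\in B\cap\Lambda$. Choose a place $v$ of $K$, unramified over an odd prime $p$, at which the equation of $\E_{b_0}$ is integral with unit discriminant. By continuity, if $j$ is large then every $b$ in the Zariski dense set $\Lambda'=b_0+p^j\Lambda$ lies in $B$, and $\E_b$ has good reduction at $v$. At such a place, reduction is injective on the torsion subgroup of $\E_b(K)$ \cite[IV.6.1 and VII.3.1]{Si}. The reduced curve has at most $2q+1$ points, where $q$ is the size of the residue field. So $M=(2q+1)!$ kills the torsion of $\E_b(K)$ for every $b\in\Lambda'$.

By (c), the open set $B'\subset B$ where $Ms\neq o$ is nonempty. For $b\in B'\cap\Lambda'$ the point $s(b)$ has infinite order, so by Lemma~\ref{curves}(b) infinitely many points of $\E_b$ map into $I$. The closed set $f^{-1}(\overline{I})$ therefore contains a Zariski dense set of fibres, and must be all of $\E$. As $f$ is dominant, $\overline{I}=X$.
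\end{proof}

In the next two sections we construct $\E$, $s$, $f$ and $g$ over $\kbar$. This is enough, since they are then all defined over one finite extension $K$ of $k$.

\section{Del Pezzo fibrations}

\begin{thm}\label{dp}
Let $X$ be a smooth projective threefold over a number field $k$, and suppose that the generic fibre of a morphism $\pi\colon X\to\PP^1$ is a del Pezzo surface of degree $d\geq 2$. For every closed $Z\subset X$ of codimension at least two, the $Z$-integral points are potentially dense.
\end{thm}

We first find the curve $g$. It need not be a section of $\pi$.

\begin{lem}\label{avoid}
For every $P\in(X-Z)(\kbar)$ there is a morphism $g\colon\PP^1\to X-Z$ over $\kbar$ such that $g(0)=P$ and $\pi\circ g$ is nonconstant.
\end{lem}

\begin{proof}
The base and general fibre of $\pi$ are rationally connected, so $X$ is too \cite[Corollary 1.3]{GHS}. Hence every point of $X$ lies on a very free curve, that is, a map $g\colon\PP^1\to X$ with $g^*T_X$ ample \cite[IV.3.9]{Ko}. Let $\mathcal{H}$ be an irreducible component of the space of very free maps with $g(0)=P$. Since $g^*T_X(-1)$ is globally generated for these maps, evaluation $\mathcal{H}\times(\PP^1-\{0\})\to X$ is a smooth morphism \cite[II.3.5]{Ko}. The preimage of $Z$ thus has dimension at most $\dim\mathcal{H}-1$, so a general $g\in\mathcal{H}$ misses $Z$. Evaluation is also dominant, so a general $g$ does not stay in the fibre through $P$.
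\end{proof}

\begin{proof}[Proof of Theorem~\ref{dp}]
Recall that on a del Pezzo surface $V$ of degree $d\geq2$, the bundle $-K_V$ is globally generated, with $h^0=d+1$ and no higher cohomology, and that its smooth divisors are connected curves of genus one \cite[III.3]{Ko}. The bundle $L=\OO_X(-K_X)$ restricts to the anticanonical bundle on every smooth fibre of $\pi$.

A general fibre $V$ meets $Z$ in a finite set, so it contains a smooth curve $E\in|-K_V|$ disjoint from $Z$. The map
\[
E\longrightarrow\Pic^0(E),\qquad P\longmapsto L|_E\otimes\OO_E(-dP)
\]
is surjective, and an elliptic curve over $\kbar$ has points of infinite order. Choose $P\in E(\kbar)$ whose image has infinite order, and take $g$ through $P$ as in Lemma~\ref{avoid}.

Let $V_t$ be the fibre of $\pi$ through $g(t)$, so that $V_0=V$. For $t$ in a Zariski neighbourhood $T\subset\Aff^1$ of $0$, the surface $V_t$ is del Pezzo of degree $d$. By cohomology and base change, and global generation, the sections of $L|_{V_t}$ vanishing at $g(t)$ form a vector bundle of rank $d$ on $T$. Choose a frame $\sigma_1(t),\ldots,\sigma_d(t)$ for it, and put
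\[
\E_{t,u}=\{u_1\sigma_1(t)+\cdots+u_d\sigma_d(t)=0\}\subset V_t.
\]
Let $B\subset T\times(\Aff^d-\{0\})$ be the open set over which this curve is smooth. It contains a point $b_0=(0,u_0)$ with $\E_{b_0}=E$. Taking $g(t)$ as origin makes $\E\to B$ a family of elliptic curves.

Let $f\colon\E\to X$ be the natural map. Since $d\geq2$, the curves $\E_{t,u}$ sweep out a dense subset of $V_t$ for general $t$. Since $\pi\circ g$ is nonconstant, it follows that $f$ is dominant. Condition (a) of Lemma~\ref{criterion} holds by construction, and (b) holds at $b_0$. Finally, $f^*L\otimes\OO_{\E}(-d\cdot o)$ has degree zero on each fibre, so it defines a section $s$ of $\Pic^0_{\E/B}\cong\E$. By the choice of $P$, the point $s(b_0)$ has infinite order. This gives (c), and Lemma~\ref{criterion} applies.
\end{proof}

\section{Fano threefolds}

\begin{thm}\label{fano}
Let $X$ be a smooth Fano threefold over a number field $k$ which, over $\kbar$, has Picard rank one and index at least two. For every closed $Z\subset X$ of codimension at least two, the $Z$-integral points are potentially dense.
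\end{thm}

\begin{proof}
Write $-K_X=rH$, where $H$ is the ample generator of the Picard group. By the classification \cite[Section 12.2]{IP}, there are two possibilities.
\begin{enumerate}
\item The system $|H|$ has no basepoints. Here $X$ is $\PP^3$, or a quadric, or has $r=2$ and $2\leq H^3\leq5$.
\item $X$ is a sextic $w^2=F(x_0,x_1,x_2,z)$ in $\PP(1,1,1,2,3)$, where $F$ has degree three in $z$, and $D=\{F=0\}\subset\PP(1,1,1,2)$ is a smooth irreducible surface.
\end{enumerate}

\medskip\noindent
{\it Case (a):} $|H|$ has no basepoints.

\medskip
The base curve of a general pencil in $|H|$ is smooth and disjoint from $Z$. Let $\beta\colon X'\to X$ be its blowup, so that $\beta^{-1}(Z)\cong Z$. The pencil gives a morphism $X'\to\PP^1$. By Bertini's theorem and adjunction, its general fibre is a del Pezzo surface of degree $(r-1)^2H^3\geq2$. Section 3 therefore supplies the data of Lemma~\ref{criterion} for $(X',\beta^{-1}(Z))$. Composing $f$ and $g$ with $\beta$ gives such data for $(X,Z)$.

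\medskip\noindent
{\it Case (b):} $X$ is the sextic.

\medskip
Identify $D$ with the surface $w=0$ in $X$. We will take $g$ to be constant, with value a general point $R\in D-Z$.

Near $R$, in the chart $x_0=1$, the surface $D$ is the graph $z=\varphi(x_1,x_2)$ of an algebraic function. The third partial derivatives of $\varphi$ are rational functions on $D$. They are not all zero, since otherwise $\varphi$ would be a polynomial of degree at most two, and $F$ would be reducible. So one of them is nonzero at the general point $R$.

Translate $x_1$ and $x_2$ so that they vanish at $R$, and subtract from $z$ the second order Taylor polynomial of $\varphi$. These changes extend to automorphisms of $\PP(1,1,1,2,3)$. Now $R=(1:0:0:0:0)$, and near $R$ the polynomial $F(1,x_1,x_2,z)$ is a unit times $z-\varphi$, where $\varphi$ vanishes to order exactly three. After rescaling $F$ and $w$, this says that
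\[
F=zx_0^4+\sum_{i=3}^6F_i(x_1,x_2,z)\,x_0^{6-i},\qquad F_3(x_1,x_2,0)\neq0,
\]
with $F_i$ of weighted degree $i$.

Write $F=G(x_0,x_1,x_2)+zJ(x_0,x_1,x_2,z)$. The form $G$ is squarefree. Indeed, a repeated factor of $G$ would have a common zero with the quartic form $J(x_0,x_1,x_2,0)$ in the projective plane $z=0$, and $D$ would be singular there. By Gauss's lemma, $G(x,1,u)$ is therefore a separable cubic in $x$ over $\kbar(u)$. Fix $u_0\in\kbar$ such that $G(x,1,u_0)$ is a cubic with distinct roots.

For $(t,u)\in\Aff^2$, define a curve in $\PP(1,1,2)$ by
\[
\E_{t,u}\colon\quad \eta^2=t^2x^4+\sum_{i=3}^6F_i(1,u,t^2)\,x^{6-i}y^{i-2}.
\]
Let $B\subset\Aff^2$ be the open set where the binary quartic on the right has distinct roots. It contains $(0,u_0)$, where the roots are $(1:0)$ and the three roots of $G(x,1,u_0)$. Over $B$ we have a family of elliptic curves, with sections
\[
o=(1:0:t),\qquad s=(1:0:-t),
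\]
and a morphism
\[
f\colon\E\to X,\qquad (x:y:\eta)\longmapsto(x:y:uy:t^2y^2:y\eta).
\]

The locus $y=0$ maps to $R$, which gives condition (a) of Lemma~\ref{criterion}. Off that locus we may set $y=1$, and then the image of a point determines $x$, $u$, $t^2$ and $\eta$. So $f$ is at most two-to-one there. It follows that $f$ is dominant, and that $f^{-1}(Z)$ has dimension at most one. Since $B$ is a surface, (b) holds.

Finally, suppose that $ns=o$ for some $n\geq1$. Then $s$ and $o$ are sections of the finite \'etale cover $\E[n]\to B$. They agree at $(0,u_0)$, so they agree on all of the connected base $B$. But they differ whenever $t\neq0$. This proves (c), and Lemma~\ref{criterion} applies.
\end{proof}

\section{Application to integral points on a given model}

Definition~\ref{integral} leaves us free to choose the constants $n_v$. Parts of \cite{MR} fix an integral model beforehand instead. Since Lemma~\ref{criterion} preserves every $\lambda_v$ exactly, that version only requires a suitable starting point.

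\begin{thm}
Let $X$ and $Z$ be as in Theorem~\ref{dp} or Theorem~\ref{fano}. Let $\cX$ be a flat projective model of $X$ over $\OO_k$, and let $\cZ$ be the closure of $Z$. Then $(\cX-\cZ)(\OO_K)$ is Zariski dense in $X$ for some finite extension $K/k$. Except in the case of the sextic, the same holds for any closed $\cZ\subset\cX$ of codimension at least two with generic fibre $Z$.
\end{thm}

\begin{proof}
Embed $\cX$ in $\PP^n_{\OO_k}$, and choose the $\Phi_i$ to cut out $\cZ$. A point of $(X-Z)(K)$ extends to an $\OO_K$-point of $\cX-\cZ$ exactly when all the $\lambda_v$ vanish at it. Call such a point $\cZ$-integral. It suffices to arrange that $g(0)$ is $\cZ$-integral.

We use Rumely's theorem \cite{Ru}, \cite{MB}: an integral quasi-projective scheme that surjects onto $\Spec\OO_k$, and has geometrically irreducible generic fibre, has a point over the ring of all algebraic integers. Let $W=D$ for the sextic, and $W=X$ otherwise. Let $W_0\subset W$ be dense and open, and enlarge $k$ so that both are defined over it. The fibres of $\cZ$ and of $\overline{W-W_0}$ over $\Spec\OO_k$ have smaller dimension than those of $\overline{W}$. Rumely's theorem thus applies to the complement of these two sets in $\overline{W}$, and shows that $W_0(\kbar)$ contains a $\cZ$-integral point.

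For the sextic we are done, since $R$ could be any point in a dense open subset of $D$. In the other cases, the curves $E$ allowed in section 3 (or their images under $\beta$) cover a dense constructible subset of $X$. One of them therefore passes through a $\cZ$-integral point $P_1$. Take $P_1$ as origin, and apply Lemma~\ref{curves}(b) to a point of infinite order. This gives a $\cZ$-integral point $P_2\in E$ such that $P_2-P_1$ has infinite order. The classes $L|_E\otimes\OO_E(-dP_i)$, for $i=1,2$, cannot both be torsion. So one of the $P_i$ can serve as the point $P=g(0)$ of section 3.
\end{proof}

\end{document}
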